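\documentclass[aip,reprint]{revtex4-1}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Exact asymmetric chimera states in finite systems of globally coupled maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In an asymmetric chimera, a synchronized cluster is stationary or periodic while other elements are chaotic. Cano and Cosenza predicted such states from the condition that the mean field be constant, which they satisfied approximately. We study this condition exactly, for any finite number of maps. For polynomial local maps, and for the map $\sin^2(r\arcsin\sqrt{x})$ with rational $r$, we prove that the time series of the mean field determines the state up to finitely many possibilities, apart from explicit exceptions. Outside these exceptions, if one element becomes periodic then all do, and each element carries the full entropy of the system. The main exception is a reflection symmetry of the driven map. Using it we construct, for every coupling in $(0,1)$, every size and every admissible even number of desynchronized elements, a chaotic local map $f$ for which an open set of initial conditions converges to a chimera with an exactly constant mean field and a cluster exactly at rest at a point $X$. The entropy of a stable state of this kind is at most $\ln(1/|f'(X)|)$, and the construction attains this bound up to an additive constant.
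\end{abstract}

\maketitle

\textbf{Can some elements of a globally coupled system stand perfectly still while identical elements move chaotically? The still elements feel the chaotic ones through the mean field, so the chaos would have to cancel in that field at every step. We prove that, for the maps in which asymmetric chimeras have been reported, such a cancellation never happens. The small fluctuations of the synchronized cluster contain all the entropy of the system. We also prove that exact cancellation is possible, and can be attracting, if the chaotic elements form mirror pairs. The stationary cluster then acts as a controller that keeps the pairs aligned.}

\section{Introduction}

Identical oscillators with identical couplings can split into a synchronized and a desynchronized population. These chimera states were first analyzed for nonlocal coupling \cite{KB,AS}. They also occur in globally coupled maps (GCM) \cite{Kaneko}.

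Cano and Cosenza \cite{CC} singled out \emph{asymmetric} states, in which the two populations have different kinds of dynamics. Their tool was the equivalence between a GCM with a constant mean field and a map driven by a constant \cite{PC}. It yields a self-consistency condition, which they solved for several cluster states. For chimeras they replaced the contribution of the chaotic elements by its average, and in their simulations the cluster and the field fluctuate slightly. This leaves open whether the condition has any chaotic solution, and whether such a solution can attract.

The closest mathematical results do not settle these questions. S\'elley and Tanzi \cite{ST} studied stable chimeras of circle maps in the limit of infinitely many elements, where averaging removes the fluctuations. Caby and Guiraud \cite{CG} studied the stability and long-time behavior of chimeras in finite GCM. Ahmad and Tanzi \cite{AT} showed that microscopic instability can be invisible to mean-field observables in the infinite-size limit. Takens' theorem \cite{Takens} recovers a state from one time series, but only for generic systems and observables. A permutation-symmetric system observed through its mean field is not generic.

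In this paper we treat finite systems without approximation. Our first result, Theorem~\ref{T1}, lists the cases in which infinitely many states can produce the same field. For a polynomial map and a periodic field, this can also be derived from the classification of invariant varieties of Medvedev and Scanlon \cite{MS}. We allow arbitrary field sequences, and also the nonpolynomial maps of Ref.~\onlinecite{CC}. The counting of genera and poles in Sec.~\ref{poly} adapts an idea from Refs.~\onlinecite{MS,Pak}. Algebraic relations between B\"ottcher coordinates of fixed polynomials were studied in Ref.~\onlinecite{Nguyen}. Our second result, Theorem~\ref{T2}, gives attracting asymmetric chimeras that satisfy the condition of Ref.~\onlinecite{CC} exactly.

Section~II defines the model. Section~III proves Theorem~\ref{T1}. Section~IV applies it to cluster and chimera states and proves Theorem~\ref{T2}. Section~V contains the conclusions.

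\section{Globally coupled systems}

Let $f$ map a compact interval $I$ into itself, and let $0<\epsilon<1$. We study the map $F$ of $I^N$ given by
\begin{equation}\label{gcm}
x^i_{t+1}=(1-\epsilon)f(x^i_t)+\epsilon h_t,\quad h_t=\frac1N\sum_{j=1}^N f(x^j_t).
\end{equation}
A cluster is a set of elements with equal states. An \emph{exact asymmetric chimera} is a trajectory on which a cluster is stationary or periodic while some other elements are not asymptotically periodic. Any one element determines the field, since
\begin{equation}\label{read}
\epsilon h_t=x^i_{t+1}-(1-\epsilon)f(x^i_t).
\end{equation}
The field of an exact asymmetric chimera is therefore constant or periodic.

Affine changes of variable preserve the form of Eq.~(\ref{gcm}). Under $x\mapsto1-2x$, the robustly chaotic map $\sin^2(r\arcsin\sqrt x)$ of Refs.~\onlinecite{Ag,CC} becomes
\begin{equation}
f_r(x)=\cos(r\arccos x),\qquad I=[-1,1],\quad r>1 .
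\end{equation}
For integer $r$ this is the Chebyshev polynomial. The chimeras of Ref.~\onlinecite{CC} were found for $f_{7/2}$ and for the twice composed logistic map, which is conjugate to $f_4$. We consider the maps $f_r$ and also all real polynomials of degree $d\ge2$.

\section{Driven map dynamics}

The map driven by a constant $k$ is $g_k=(1-\epsilon)f+\epsilon k$. For a sequence $\mathbf h=(h_0,h_1,\dots)$ in $I$, put $G_t=g_{h_{t-1}}\circ\dots\circ g_{h_0}$. By induction, a state $(x^1,\dots,x^N)$ produces the field $\mathbf h$ if and only if
\begin{equation}\label{cond}
\frac1N\sum_{i=1}^N G_{t+1}(x^i)=h_t\quad\text{for all }t\ge0 .
\end{equation}
For $h_t\equiv k$ this is the condition of Ref.~\onlinecite{CC}. We denote its set of solutions in $I^N$ by $V(\mathbf h)$.

For polynomial $f$, call $k$ \emph{exceptional} if $g_k$ is affinely conjugate to an odd polynomial, to $x^d$, or to $f_d$. There are at most two exceptional values.

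\begin{theorem}\label{T1}
Let $N\ge1$ and $0<\epsilon<1$.

(a) If $f$ is a polynomial and $V(\mathbf h)$ is infinite, then $h_t$ converges to an exceptional value.

(b) If $f=f_r$ with $r$ rational, then $V(\mathbf h)$ is finite, unless $r$ is an odd integer and $h_t=0$ for all large $t$.

(c) If $f=f_r$ with $r$ irrational and outside a fixed countable set, then $V(\mathbf h)$ is finite for every periodic $\mathbf h$.
\end{theorem}

The exception in (b) does occur. For odd $r$, any state made of pairs $(x,-x)$ has $h_t\equiv0$.

To prove the theorem, we take a curve of solutions and continue it to complex infinity. There the leading terms of Eq.~(\ref{cond}) must cancel, and we find out when they can.

\subsection{Curves of solutions}\label{curves}

In cases (a) and (b), a \emph{balanced family} is a finite nonempty collection of sequences $(x^i_t)_{t\ge0}$ of nonconstant, real-analytic, algebraic functions on an interval, with these properties:

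(i) $x^i_{t+1}=g_{h_t}(x^i_t)$;

(ii) $x^i_t$ and $x^j_t$ are different functions for $i\ne j$;

(iii) there are weights $w_i>0$ such that $\sum_iw_ix^i_t$ is a constant function for each $t$.

If $V(\mathbf h)$ is infinite, a balanced family exists after a shift of time. For polynomials, $V(\mathbf h)$ is semialgebraic by Hilbert's basis theorem. An infinite semialgebraic set contains a nonconstant analytic arc with algebraic coordinates \cite{BCR}. Iterate this arc, drop the constant coordinates, and merge the coordinates that eventually coincide, adding their weights.

For $f_r$, we may assume $|h_t|<1$ for all $t$. Otherwise $f_r(G_t(x^i))=\pm1$ for all $i$ at some time, and $V(\mathbf h)$ is finite. The first step then maps $V(\mathbf h)$, in a finite-to-one way, into a compact cube inside $(-1,1)^N$, where the remaining equations are analytic. Analytic germs on a compact cube form a Noetherian ring \cite{Frisch}, so finitely many of the equations suffice. They are semialgebraic for rational $r$, and we proceed as before.

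\subsection{Cancellation at infinity}

Fix a balanced family. If $f$ is a polynomial, put $r=d$. We use formal complex series in rational powers of $s$, with finitely many exponents below any bound. We write $\ord x$ for the least exponent of $x\neq0$, $\lc x$ for its leading coefficient, and $O(s^\alpha)$ for a series of order at least $\alpha$. Define $\ell(x)$, which is zero or has positive order, by
\[
x=(\lc x)\,s^{\ord x}\,e^{\ell(x)} .
\]

All our functions are algebraic over $\mathbb C(x^1_0)$. By Puiseux's theorem we can embed the field they generate into the Puiseux series, with $x^1_0\mapsto1/s$. The embedding preserves all algebraic identities.

For $f_r$ with $r=m/m'$ in lowest terms, we embed also the functions $z=e^{i\arccos x}$ and $Z=e^{ir\arccos x}$, for each $x=x^i_t$. They satisfy
\begin{equation}\label{zZ}
2x=z+z^{-1},\quad 2f_r(x)=Z+Z^{-1},\quad Z^{m'}=z^m .
\end{equation}
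When $x$ has a pole, we invert $z$ and $Z$ if necessary so that they have poles too.

For both kinds of map, if $x^i_0$ has no pole then no $x^i_t$ has one. If $x^i_0$ has a pole of order $q$, then $x^i_t$ has a pole of order $q_t=qr^t$, and $\ell(x^i_{t+1})=r\ell(x^i_t)+O(s^{q_t})$. Hence there is a series $\Lambda_i$ with
\begin{equation}\label{Lam}
\ell(x^i_t)=r^t\Lambda_i+O(s^{q_t}).
\end{equation}

\begin{lemma}\label{L1}
There is a nonempty set $S$ of indices, with a common pole order $q>0$ and a common $\Lambda_i$, such that
\[
\sum_{i\in S}w_i\lc x^i_t=0\quad\text{for all large }t .
\]
In particular $|S|\ge2$.
\end{lemma}

\begin{proof}
Let $q$ be the largest pole order at time $0$. Let $q'$ be the next largest, or $0$ if there is none. Group the indices of pole order $q$ by the value $\Lambda$ of $\Lambda_i$, and let $A_t(\Lambda)$ be the sum of $w_i\lc x^i_t$ over a group. Multiplying (iii) by $s^{q_t}$ gives
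\begin{equation}\label{rel}
\sum_\Lambda A_t(\Lambda)\,e^{r^t\Lambda}=O\big(s^{(q-q')r^t}\big).
\end{equation}

The derivation $\partial=s\,d/ds$ does not lower orders. The Wronskian of the series $e^{\lambda\Lambda}$ with respect to $\partial$ equals $e^{\lambda\sum\Lambda}$ times a polynomial in $\lambda$. The top coefficient of this polynomial is the Vandermonde determinant of the distinct series $\partial\Lambda$. It is nonzero, of some order $\alpha$. The coefficient of $s^\alpha$ in the polynomial is thus a nonzero polynomial in $\lambda$. So for $\lambda=r^t$ and large $t$, the Wronskian has order at most $\alpha$.

If some $A_t(\Lambda)\ne0$, a column operation and Eq.~(\ref{rel}) show that the Wronskian has order at least $(q-q')r^t$. This is impossible for large $t$. Any of the groups can serve as $S$.
\end{proof}

\subsection{Noninteger local parameter}

\begin{proposition}\label{P1}
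For $f_r$ with $r$ rational and not an integer, there is no balanced family.
\end{proposition}

\begin{proof}
For an index in $S$, Eq.~(\ref{zZ}) gives
\[
z_{t+1}+z_{t+1}^{-1}=(1-\epsilon)(Z_t+Z_t^{-1})+2\epsilon h_t .
\]
Thus $z_{t+1}=(1-\epsilon)Z_t\exp E_t(1/Z_t)$, where $E_t$ is a power series that does not depend on the index, and
\[
E_t(u)=\frac{2\epsilon h_t}{1-\epsilon}\,u+O(u^2).
\]
If $h_t=0$, then $E_t$ is even and starts with $[1-(1-\epsilon)^{-2}]u^2$, which is nonzero. In either case,
\begin{equation}\label{lz}
\ell(z_{t+1})=r\ell(z_t)+E_t(1/Z_t).
\end{equation}
Put $\nu=1$ if $h_t\ne0$ infinitely often. Otherwise shift time so that $h_t\equiv0$, and put $\nu=2$.

Take $i\ne j$ in $S$, and set
\begin{align*}
U_t&=\ell(z^i_t)-\ell(z^j_t),\\
\Delta_t&=E_t(1/Z^i_t)-E_t(1/Z^j_t)=O(s^{\nu q_{t+1}}).
\end{align*}
Then $U_{t+1}=rU_t+\Delta_t$. Since $\Lambda_i=\Lambda_j$, we have $\ord U_t\to\infty$. Solving backward from large times gives
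\begin{equation}\label{U}
U_t=-\Delta_t/r+O(s^{\nu q_{t+2}}).
\end{equation}

We now compare denominators. Let $e$ be a common denominator of the exponents in $\ell(z^i_0)$ and $\ell(z^j_0)$. By Eq.~(\ref{lz}) and induction, the exponents of $U_t$ lie in
\[
\Gamma_t=e^{-1}\mathbb Z+\nu q_1\mathbb Z+\dots+\nu q_t\mathbb Z .
\]
At a prime dividing $m'$, the valuation of $q_t$ decreases strictly to $-\infty$. Hence $\nu q_{t+1}\notin\Gamma_t$ for large $t$. By Eq.~(\ref{U}), the coefficient of $s^{\nu q_{t+1}}$ in $\Delta_t$ then vanishes.

If $\nu=1$, this says that $\lc Z^i_t=\lc Z^j_t$ at every large $t$ with $h_t\ne0$. At these times all the $x^i_{t+1}$ with $i\in S$ have the same leading coefficient. Since the weights are positive, this contradicts Lemma~\ref{L1}.

If $\nu=2$, it says that $(Z^i_t/Z^j_t)^2=e^{2rU_t}$ for large $t$. As $E_t$ is even, $\ord\Delta_t\ge2q_{t+1}+\ord U_t$. If such a $U_t$ were nonzero, all later ones would have the same order as $U_t$, which is false. So $Z^j_t=\pm Z^i_t$, and (ii) forces $x^j_{t+1}=-x^i_{t+1}$ for all large $t$. Returning to the real functions, $f_r(-x)=-f_r(x)$ on an interval, and hence on $(-1,1)$. Then $\cos(\pi r/2)=0$, so $r$ is an odd integer, a contradiction.
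\end{proof}

\subsection{Polynomial local maps}\label{poly}

Make a real translation that removes the term of degree $d-1$, followed by a scaling that makes the leading coefficient $1$. The scaling may be complex, but we take it real when $d$ is even. In the new coordinate $y$, the map $g_{h_t}$ becomes a polynomial $Q_t$. Only its constant term depends on $t$. The Dickson polynomial $D_d(y,c)=y^d-dc\,y^{d-2}+\cdots$ is defined by
\[
D_d(\zeta+c/\zeta,c)=\zeta^d+c^d/\zeta^d .
\]

\begin{proposition}\label{P2}
If a balanced family exists, one of the following holds for all large $t$.

(A) $Q_t=D_d(\cdot,c_t)$ with $c_{t+1}=c_t^d$.

(B) $Q_t$ is odd, and $y^j_t=-y^i_t$ for two fixed members of the family.
\end{proposition}

\begin{proof}
Define the formal B\"ottcher series
\[
\phi_t=\lim_{n\to\infty}(Q_{t+n-1}\circ\dots\circ Q_t)^{1/d^n}=y+O(1/y),
\]
with inverse $\psi_t(z)=z+O(1/z)$. They satisfy $\phi_{t+1}\circ Q_t=\phi_t^d$. By Eq.~(\ref{Lam}), $\ell(\phi_t(y^i_t))=d^t\Lambda_i$. For $i\ne j$ in $S$ we therefore have
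\begin{equation}\label{om}
y^j_t=\psi_t\big(\omega_t\phi_t(y^i_t)\big),\qquad \omega_{t+1}=\omega_t^d ,
\end{equation}
with nonzero constants $\omega_t$. By (ii), $\omega_t\ne1$.

\emph{Genus.} Let $K_t=\mathbb C(y^i_t,y^j_t)\supset K_{t+1}$. The order in $s$ defines a place $P_t$ of $K_t$. By Eq.~(\ref{om}), both $y^i_t$ and $y^j_t$ have simple poles at $P_t$. Hence $P_t$ has ramification index $d$ over $P_{t+1}$, and $[K_t:K_{t+1}]\ge d$.

The degrees $e_t=[K_t:\mathbb C(y^i_t)]$ satisfy $d\,e_t=[K_t:K_{t+1}]\,e_{t+1}$. They do not increase, so they stabilize. From then on $[K_t:K_{t+1}]=d$, and $P_t$ is totally ramified. The Riemann--Hurwitz formula for the genera $\gamma_t$ gives
\[
2\gamma_t-2\ge d(2\gamma_{t+1}-2)+d-1 .
\]
Thus $\gamma_t>\gamma_{t+1}$ whenever $\gamma_{t+1}\ge1$, and so $\gamma_t=0$ for large $t$.

\emph{Poles.} Write $K_t=\mathbb C(\zeta_t)$, where $\zeta_t$ has its pole at $P_t$. Then $\zeta_{t+1}=p_t(\zeta_t)$ for a polynomial $p_t$ of degree $d$. Write either $y^i_t$ or $y^j_t$ as $\pi_t(\zeta_t)$. The rational function $\pi_t$ has a simple pole at infinity, and $Q_t\circ\pi_t=\pi_{t+1}\circ p_t$. Its set $\Pi_t$ of finite poles satisfies $\Pi_t=p_t^{-1}(\Pi_{t+1})$. Since $p_t$ has $d-1$ critical points,
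\[
|\Pi_t|-1\ge d\,(|\Pi_{t+1}|-1).
\]
Hence $|\Pi_t|$ is eventually constant, and equal to $0$ or $1$.

\emph{One finite pole.} Suppose $|\Pi_t|=1$ for one of the two functions. Normalize $\zeta_t$ so that the pole is at $0$ and $\pi_t(\zeta)\sim\zeta$ at infinity. Then $p_t(\zeta)=\zeta^d$, and $\pi_t$ is a Laurent polynomial, with a pole of some order $l$ at $0$.

Expand $\rho_t=\phi_t\circ\pi_t$ at $0$ or at infinity. The identity $\rho_t(\zeta)^{d^n}=\rho_{t+n}(\zeta^{d^n})$, valid for all $n$, forces each expansion to be a monomial. At infinity this gives $\pi_t=\psi_t$. At $0$ it then gives $\pi_t(\zeta)=\pi_t(c_t\zeta^{-l})$ for a constant $c_t$. Comparing degrees yields $l=1$. So $\pi_t=\zeta+c_t/\zeta$, and (A) follows.

\emph{No finite poles.} Otherwise $y^j_t$ is an affine function of $y^i_t$, and Eq.~(\ref{om}) gives $y^j_t=\omega_ty^i_t$. Hence $Q_t(\omega_ty)=\omega_t^dQ_t(y)$. The number $\omega_t$ is real, being a ratio of real functions. If $|\omega_t|\ne1$, then $Q_t=y^d$, which is (A) with $c_t=0$. If $|\omega_t|=1$, then $\omega_t=\omega_{t+1}=-1$, which is (B).
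\end{proof}

\subsection{Proof of Theorem~\ref{T1}}

(a) In case (B), oddness fixes the constant term of $Q_t$, so $h_t$ is eventually equal to an exceptional value.

In case (A) with $d\ge3$, the coefficient of $y^{d-2}$ makes $c_t$ a constant $c$ with $c^d=c$. For odd $d$, the polynomial $Q_t$ is odd. For even $d$, the constant $c$ is real, so it is $0$ or $1$, and $Q_t$ is $y^d$ or is conjugate to $f_d$.

For $d=2$ we have $Q_t=y^2-2c_t$ with $c_t$ real and bounded. Then $c_t\to0$, or $c_t=1$ eventually. Both limits are exceptional.

(b) Proposition~\ref{P1} covers noninteger $r$. For $r=d\ge3$, the coefficient of $y^{d-2}$ gives $c=(1-\epsilon)^{2/(d-1)}\in(0,1)$, which excludes (A). Case (B) requires $d$ odd and $h_t=0$.

For $r=2$, put $\beta_t=g_{h_t}(0)\in(-1,1)$. Case (A) gives $c_t=-(1-\epsilon)\beta_t$, so $|c_t|<1$ and $\beta_t\to0$. At time $t+1$ the elements lie in $[\beta_t,1]$ and have mean $h_t$. Averaging the inequality $(1-x)(x-\beta_t)\ge0$ over them gives
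\[
1-h_{t+1}\ge2(1+\beta_t)(1-h_t).
\]
Since $h_t<1$, the field would be unbounded, which is impossible.

(c) Fix $N$, the period $P$, and a compact box of values of $(r,\epsilon,h_0,\dots,h_{P-1},x^1,\dots,x^N)$ in $(1,\infty)\times(0,1)\times(-1,1)^{P+N}$. Equations~(\ref{cond}) are analytic near the box, so finitely many of them suffice \cite{Frisch}. Consider the set of $r$ for which some choice of $\epsilon$ and $\mathbf h$ leaves infinitely many solutions in the box. By the o-minimality of restricted analytic functions \cite{vdD}, it is a finite union of points and intervals. By (b) it contains no noninteger rational, so it is finite. As in Sec.~\ref{curves}, an infinite $V(\mathbf h)$ yields, after one step, infinitely many solutions in one of countably many such boxes. \qed

\section{Exact cluster and chimera dynamics}

\subsection{Cluster states}

If $\mathbf h$ is periodic and $V(\mathbf h)$ is finite, then every solution of Eq.~(\ref{cond}) is eventually periodic. The periodic cluster states, symmetric or asymmetric, then exhaust the solutions up to transients. The same holds asymptotically.

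\begin{corollary}\label{C1}
Let $f$ be as in Theorem~\ref{T1}. If the mean field or any one element is asymptotically periodic, then the whole system converges to a periodic orbit, unless $h_t$ tends to an exceptional value. For $f_r$, the only exception is $r$ an odd integer with $h_t\to0$.
\end{corollary}

\begin{proof}
By Eq.~(\ref{read}), the field approaches a sequence $\mathbf k$ of some period $P$. By continuity, the $\omega$-limit set of the state under $F^P$ lies in $V(\mathbf k)$, which is finite outside the stated exceptions. A finite $\omega$-limit set of a continuous map of a compact space is one periodic orbit, and the trajectory converges to it.
\end{proof}

In particular, the maps $f_{7/2}$ and $f_4$ used in Ref.~\onlinecite{CC} admit no exact asymmetric chimera, stable or unstable, for any $N$ and any $\epsilon\in(0,1)$. The next result measures what remains in the fluctuations of the cluster.

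\begin{corollary}\label{C2}
Let $f$ be a polynomial, or $f_r$ with $r$ rational. Let $\mu$ be an ergodic invariant measure of $F$ whose field is not almost surely an exceptional constant. For $f_r$, this excludes only odd $r$ with $h_t\equiv0$. Then the mean field and each single element, viewed as stationary processes, have the Kolmogorov--Sinai entropy of $\mu$.
\end{corollary}

\begin{proof}
An ergodic process that converges with positive probability is constant. So by Theorem~\ref{T1}, the factor map from the state to $\mathbf h$ has finite fibers almost surely. Its relative entropy is zero, and therefore it preserves entropy \cite{LW}. By Eq.~(\ref{read}), it factors through the time series of any one element.
\end{proof}

\subsection{Mirror chimera states}

We turn to the exceptional values. Chebyshev maps have no attracting cycle, so they cannot hold a cluster together against splitting. The maps $\pm x^d$ have no real chaos. In the remaining case the solutions have a simple form.

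\begin{corollary}\label{C3}
Let $f$ be a polynomial. Suppose that $g_k$ is odd, and is not conjugate over $\mathbb C$ to $x^d$ or $\pm f_d$. Then every state with $h_t\equiv k$ consists of eventually periodic elements and of pairs that eventually satisfy $x^j_t=-x^i_t$.
\end{corollary}

\begin{proof}
Remove such pairs one at a time and shift time, until none is left. The sum of the remaining elements is constant in time. The tuples that keep this sum under iteration of $g_k$ form an invariant semialgebraic set $V'$.

Suppose our orbit meets a nonisolated point of $V'$. By curve selection \cite{BCR}, an analytic algebraic arc in $V'$ ends at that point, and it yields a balanced family. Case (A) of Proposition~\ref{P2} is excluded by hypothesis. So two coordinates eventually become opposite along the arc, and by continuity also at its end. This is a contradiction. Hence the orbit stays among the finitely many isolated points of $V'$.
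\end{proof}

For $f_r$ with $r$ odd, the map $g_0$ has only the critical values $\pm(1-\epsilon)$. An attracting cycle attracts one of them, and its mirror image attracts the other. Then $g_0$ is hyperbolic, and the chaotic pairs lie on a repeller of zero length \cite{MvS}. Attracting mirror chimeras must be sought with other local maps.

Consider $n$ pairs
\[
x^{2j-1}=y_j+\xi_j,\qquad x^{2j}=-y_j+\xi_j ,
\]
and a cluster of relative size $p=1-2n/N$ at $X+\zeta$. Put $k=pX$. Assume that $g=g_k$ fixes $X$ and is odd on the region visited by the pairs.

With $\kappa=\epsilon/(1-\epsilon)$, Eq.~(\ref{gcm}) reads $x^i\mapsto g(x^i)+\kappa(\bar g-k)$, where $\bar g$ is the mean of the $g(x^j)$. For $v=(\xi_1,\dots,\xi_n,\zeta)$ this gives, exactly,
\begin{equation}\label{yv}
y_j\mapsto\tfrac12\big[g(y_j+\xi_j)+g(y_j-\xi_j)\big],\quad v\mapsto CDv .
\end{equation}
Here $D=\diag(a_1,\dots,a_n,b)$, where $a_j$ is the slope of the chord of $g$ between $y_j\pm\xi_j$, and $b$ is the slope between $X$ and $X+\zeta$. The coupling matrix is
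\[
C=\mathrm{Id}+\kappa\mathbf 1w^{T},\qquad w=(2/N,\dots,2/N,p),
\]
where $\mathbf 1$ is the vector of ones. We have $C^{-1}=\mathrm{Id}-\epsilon\mathbf 1w^T$ and $\det C=1/(1-\epsilon)$. On the invariant set $v=0$, the field is constant and the cluster is at rest.

\begin{proposition}\label{P3}
Let $f$ be $C^1$. Take an ergodic measure on the set $v=0$, with exponents $\chi_j=\langle\ln|g'(y_j)|\rangle>0$ and entropy $H$. If no Lyapunov exponent in the directions $v$ is positive, then
\begin{equation}\label{bound}
H\le\sum_{j=1}^n\chi_j\le\ln\frac1{|f'(X)|}.
\end{equation}
\end{proposition}

\begin{proof}
The first inequality is Ruelle's \cite{Ruelle}, applied on the set $v=0$. The exponents in the directions $v$ add up to
\[
\langle\ln|\det CD|\rangle=\sum_j\chi_j+\ln|f'(X)| ,
\]
and this sum cannot be positive.
\end{proof}

Without a cluster the same sum is $\sum_j\chi_j-\ln(1-\epsilon)>0$. The cluster is thus needed to stabilize the cancellation. This is the reverse of the mechanism of Ref.~\onlinecite{ZM}, where the incoherent part stabilizes the cluster. Inequality~(\ref{bound}) resembles the data-rate bounds of control theory \cite{NE}.

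\subsection{Attracting exact chimera states}

For $L$ a positive multiple of $4$, define the zigzag map
\[
W(s)=\frac2\pi\arcsin\sin\frac{\pi Ls}{2}.
\]
It has slopes $\pm L$ and values in $[-1,1]$. It maps the uniform distribution on either half of $[-1,1]$ to the uniform distribution on $[-1,1]$. It is therefore a mixing Markov map of this interval, with entropy $\ln L$.

\begin{theorem}\label{T2}
Let $0<\epsilon<1$, $n\ge1$, $N\ge2n+2$ and $\tau=3n+1$. There is a constant $K$ with the following property. For every $L$ as above there are a continuous piecewise linear map $f$ of $[-1,1]$ with $|(f\circ f)'|>2$, a point $X$, and a nonempty open set $\mathcal U\subset[-1,1]^N$ such that:

(a) For every initial state in $\mathcal U$, we have $h_t\to pX$, $x^i_t\to X$ for $i>2n$, and $x^{2j-1}_t+x^{2j}_t\to0$ for $j\le n$, all exponentially fast.

(b) Almost every trajectory from $\mathcal U$ is exponentially asymptotic to an exact asymmetric chimera. Sampled every $\tau$ steps, its pairs follow a typical orbit of $n$ independent copies of $W$. This state has $n$ Lyapunov exponents equal to $\tau^{-1}\ln L$, and the others are negative. Its entropy is $H=n\tau^{-1}\ln L$.

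(c) $H\ge\ln(1/|f'(X)|)-K$.
\end{theorem}

The idea is to choose the slopes along the orbits so that the coupling moves the asymmetry of the pairs into the cluster, one dimension at a time. The cluster then erases it. Let $R_\eta=\diag(1,\dots,1,\eta)$, of size $n+1$. We use the maximum norm.

\begin{lemma}\label{L2}
There are invertible diagonal matrices $A_l,B_l$, with last entry $1$, such that
\[
M(\eta)=(CR_\eta CB_nCA_n)\cdots(CR_\eta CB_1CA_1)\,CR_\eta
\]
vanishes at $\eta=0$.
\end{lemma}

\begin{proof}
Let $e$ be the last basis vector. All entries of $C$ are positive, and all entries of $C^{-1}e=e-\epsilon p\mathbf 1$ are nonzero.

Let $v\ne0$. Each entry of $CAv$ is a nonzero linear form in the diagonal of $A$. So for a generic diagonal $A$, no entry of $CAv$ vanishes. Choose a diagonal $B$ with $BCAv$ parallel to $C^{-1}e$, and rescale $A$ and $B$ to have last entry $1$. Then $R_0CBCAv=0$.

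The matrix $CR_0$ has rank $n$. At each stage, take $v$ in the image of the product built so far. Each bracket then lowers the rank by at least one, until the rank is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
\emph{Slopes.} Write $M(\eta)=C\tilde D_{\tau-1}\cdots C\tilde D_0$. Exactly $n+1$ of the $\tilde D_t$ equal $R_\eta$, and $\tilde D_0$ is one of them. Put $m_j=\prod_l(A_lB_l)_{jj}$.

Since $M$ is a polynomial with $M(0)=0$, there is $K_1\ge1$ such that
\begin{equation}\label{MS}
\|M(\eta)\Sigma\|\le K_1\eta\qquad(0<\eta\le1)
\end{equation}
for every $\Sigma=\diag(\sigma_1,\dots,\sigma_n,1)$ with $|\sigma_j|\le1/|m_j|$. Define
\[
\vartheta=\tfrac12\,9^{-n}K_1^{-n-2},\quad \eta=\vartheta/L,\quad b=(L\eta^{n+1})^{1/\tau}.
\]
Then $b^\tau=\vartheta^{n+1}L^{-n}<1$. For $1\le t<\tau$, let $D_t$ be the scalar multiple of $\tilde D_t$ whose last entry is $b$. Put
\[
\pi_j=\prod_{t=1}^{\tau-1}(D_t)_{jj}=b^{\tau-1}\eta^{-n}m_j .
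\]

Any $D_0=\diag(a_1,\dots,a_n,b)$ with $|a_j|\le L/|\pi_j|$ equals $(b/\eta)R_\eta\Sigma$, with $\Sigma$ as in Eq.~(\ref{MS}). Therefore
\begin{equation}\label{contr}
\|CD_{\tau-1}\cdots CD_0\|=L\|M(\eta)\Sigma\|\le K_1\vartheta<1 .
\end{equation}

\emph{Local map.} Choose distinct points $X$ and $c_{j,t}$ in $(0,(1-\epsilon)/4)$, for $1\le j\le n$ and $0\le t<\tau$. Put $c_{j,\tau}=c_{j+1,0}$, with $j$ taken modulo $n$. For $|z|\le\rho$ define
\begin{align*}
g(X+z)&=X+bz,\\
g(c_{j,0}+z)&=c_{j,1}+(\delta/\pi_j)\,W(z/\delta),\\
g(c_{j,t}+z)&=c_{j,t+1}+(D_t)_{jj}\,z,\qquad 1\le t<\tau .
\end{align*}
Extend $g$ by oddness to the intervals around the points $-c_{j,t}$. Here $\rho$ is small, and $\delta$ is small compared with $\rho$. Let $J$ be the union of these disjoint intervals, and put $f=(g-\epsilon pX)/(1-\epsilon)$ on $J$.

Each condition that $f$ send a center to a center is a nontrivial linear equation in $X$ and the $c_{j,t}$. We choose the centers to avoid these equations. For small $\rho$ we then have $f(J)\subset(-1,1)\setminus J$. Complete $f$ on the gaps by continuous zigzags with values in $[-1,1]$. No orbit spends two consecutive steps in $J$, so steep enough zigzags give $|(f\circ f)'|>2$.

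\emph{Attraction.} Let $\zeta$ be the mean of the last $N-2n$ elements, minus $X$. Since $g$ is affine near $X$, Eq.~(\ref{yv}) holds even when these elements differ. Their deviations from their mean are multiplied by $b$ at each step. Let
\[
\mathcal R=\{(y,v):\ |y_j-c_{j,0}|<2\delta\ \text{for all }j,\ \ \|v\|<\delta'\},
\]
with $\delta'\le\delta/L$. Let $\mathcal U$ be the set of states with $(y,v)\in\mathcal R$ and with cluster deviations smaller than $\delta'$. For small $\delta$ and $\delta'$, all elements stay in the prescribed intervals during $\tau$ steps.

Write $y_j=c_{j,0}+\delta s_j$. After $\tau$ steps, pair $j$ has moved to $c_{j+1,0}+\delta s_j'$, where
\begin{equation}\label{s}
s_j'=\tfrac12\big[W(s_j+\xi_j/\delta)+W(s_j-\xi_j/\delta)\big]\in[-1,1].
\end{equation}
The first step has chord slopes $|a_j|\le L/|\pi_j|$, so Eq.~(\ref{contr}) applies to $v$. A cyclic relabeling of the pairs is a symmetry of $F$. Hence $F^\tau$, followed by this relabeling, induces a map $\Phi$ of $\mathcal R$ into itself that multiplies $\|v\|$ by at most $K_1\vartheta$. This proves (a).

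\emph{Typical trajectories.} Equation~(\ref{s}) reduces to $s_j'=W(s_j)$ unless a corner of $W$ lies between the two arguments. We show that, almost surely, this happens only finitely often.

The map $\Phi$ is piecewise affine, with
\[
|\det D\Phi|=(1-\epsilon)^{-\tau}b^\tau L^{2n}\ge\vartheta^{n+1}L^n .
\]
The couplings and the linear stages are invertible. So the image of a point determines the $2n$ values $W(s_j\pm\xi_j/\delta)$. The monotone pieces of $W$ have length $2/L$. For each $j$, the first argument ranges over an interval of length at most $4+2/L$, which gives at most $3L$ choices. The second lies within $2/L$ of the first, which gives at most $3$ choices. Thus each point has at most $(9L)^n$ preimages in $\mathcal R$. The image under $\Phi^m$ of Lebesgue measure on $\mathcal R$ therefore has density at most $(9^n\vartheta^{-n-1})^m$.

Suppose a corner is straddled at the $m$th iterate. Then $\|v\|\le\delta'(K_1\vartheta)^m$, and some $y_j$ is within the same distance of a corner of $g$. The set of such points has volume $O((K_1\vartheta)^{(n+2)m})$. The corresponding initial states have measure
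\[
O\big((9^nK_1^{n+2}\vartheta)^m\big)=O(2^{-m}).
\]
By the Borel--Cantelli lemma, almost every trajectory eventually obeys $y_j\mapsto g(y_j)$ exactly. It is then exponentially asymptotic to the trajectory with the same $y_j$, with $v=0$, and with the whole cluster at $X$.

Preimages of null sets under $\Phi$ are null. So $(s_1,\dots,s_n)$ is almost surely typical for the product of $n$ copies of $W$, which is ergodic. On the set $v=0$, away from the corners, the linearization splits into three blocks. The directions $y_j$ have exponent $\tau^{-1}\ln L$. The directions $v$ contract by Eq.~(\ref{contr}). The directions that split the cluster have exponent $\ln b<0$. This proves (b).

Finally, $f'(X)=b/(1-\epsilon)$, so
\[
\ln\frac1{|f'(X)|}=H+\frac{n+1}{\tau}\ln\frac1\vartheta+\ln(1-\epsilon).
\]
Since $\vartheta$ does not depend on $L$, this proves (c).
\end{proof}

The attraction does not depend on piecewise linearity. Take $X=0$, replace $W$ by $\sin Ls$ with $L\ge8$, and complete $f$ to an odd $C^1$ map into $(-1,1)$, dropping the expansion requirement. The trapping in Eq.~(\ref{s}) and the contraction in Eq.~(\ref{contr}) are strict, and they involve only values and chord slopes of $g$. They persist for every odd polynomial that is close enough in $C^1$, and so does the horseshoe of $\sin Ls$. Thus the mirror states of Corollary~\ref{C3} occur on attracting sets of positive topological entropy. We do not claim part (b) for these polynomials.

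\section{Conclusions}

We have determined when the equivalence between a driven map and a finite globally coupled system admits chaotic solutions. For polynomial local maps, an exact asymmetric chimera requires the driven map to be odd or of Chebyshev type. For the family used by Cano and Cosenza with rational $r$, it requires $r$ to be an odd integer. In their examples the asymmetry is therefore one of amplitude only. The cluster may move very little, but it has the same entropy as the whole system. This agrees with the small fluctuations that they report.

With a mirror symmetry, the asymmetry can be exact and attracting. We obtained such states for every coupling in $(0,1)$, with any number of independent chaotic pairs, and with an uncoupled map that has no stable periodic orbit. The contraction at the cluster limits the entropy that can be hidden from the mean field, and the limit is reached up to an additive constant.

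Three limitations remain. The local map in Theorem~\ref{T2} is designed for given $\epsilon$, $n$ and $N$. For irrational $r$, Theorem~\ref{T1} covers only periodic fields and leaves out a countable set of parameters. Finally, our results do not decide whether the approximate chimeras of Ref.~\onlinecite{CC} last forever or are long transients.

\begin{thebibliography}{99}
\bibitem{KB} Y. Kuramoto and D. Battogtokh, Nonlinear Phenom. Complex Syst. \textbf{5}, 380 (2002).
\bibitem{AS} D. M. Abrams and S. H. Strogatz, Phys. Rev. Lett. \textbf{93}, 174102 (2004).
\bibitem{Kaneko} K. Kaneko, Physica D \textbf{41}, 137 (1990).
\bibitem{CC} A. V. Cano and M. G. Cosenza, Chaos \textbf{28}, 113119 (2018); arXiv:1709.08663.
\bibitem{PC} A. Parravano and M. G. Cosenza, Phys. Rev. E \textbf{58}, 1665 (1998).
\bibitem{ST} F. M. S\'elley and M. Tanzi, ``Synchronization for networks of globally coupled maps in the thermodynamic limit,'' arXiv:2110.05618.
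\bibitem{CG} T. Caby and P. Guiraud, ``Dynamical properties of chimera states for globally coupled map lattices,'' arXiv:2306.02188.
\bibitem{AT} M. Ahmad and M. Tanzi, ``Observable Lyapunov exponents for globally coupled maps in the mean-field limit,'' arXiv:2609.27484.
\bibitem{Takens} F. Takens, Lect. Notes Math. \textbf{898}, 366 (1981).
\bibitem{MS} A. Medvedev and T. Scanlon, Ann. Math. \textbf{179}, 81 (2014).
\bibitem{Pak} F. Pakovich, ``Polynomial semiconjugacies, decompositions of iterations, and invariant curves,'' arXiv:1505.06351.
\bibitem{Nguyen} K. D. Nguyen, Proc. Amer. Math. Soc. \textbf{143}, 1491 (2015).
\bibitem{Ag} J. M. Aguirregabiria, arXiv:0907.3790.
\bibitem{BCR} J. Bochnak, M. Coste, and M.-F. Roy, \emph{Real Algebraic Geometry} (Springer, 1998), Chaps.~2 and 8.
\bibitem{Frisch} J. Frisch, Invent. Math. \textbf{4}, 118 (1967).
\bibitem{vdD} L. van den Dries, Bull. Amer. Math. Soc. \textbf{15}, 189 (1986).
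\bibitem{LW} F. Ledrappier and P. Walters, J. London Math. Soc. \textbf{16}, 568 (1977).
\bibitem{MvS} W. de Melo and S. van Strien, \emph{One-Dimensional Dynamics} (Springer, 1993), Chap.~III.
\bibitem{Ruelle} D. Ruelle, Bol. Soc. Brasil. Mat. \textbf{9}, 83 (1978).
\bibitem{ZM} Y. Zhang and A. E. Motter, Phys. Rev. Lett. \textbf{126}, 094101 (2021).
\bibitem{NE} G. N. Nair and R. J. Evans, SIAM J. Control Optim. \textbf{43}, 413 (2004).
\end{thebibliography}
\end{document}
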